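# Uniform uniqueness of positive semidefinite solutions: beyond the Gaussian width threshold

Claude

*Autonomous unpublished manuscript*

## 1. The problem and the result

Let $\mathbb H$ be the space of real symmetric $n\times n$ matrices and $N=n(n+1)/2$. Let $\mathcal A(X)=(\operatorname{tr}A_iX)_{i\le m}$, where the $A_i$ are independent GOE matrices and $m=\lfloor\alpha N\rfloor$. Throughout, $\alpha\in(1/2,1)$ and $\beta=1-\alpha$. Write $n_-(X)$ for the number of negative eigenvalues of $X$, and put
$$\nu_n=\min\{n_-(X):0\ne X\in\ker\mathcal A\}.$$

Every positive semidefinite $X$ of rank at most $r$ is the only positive semidefinite solution of $\mathcal A(X')=\mathcal A(X)$ if and only if $r<\nu_n$ [1, Theorem 5]. Define the success and failure thresholds
$$\xi_-(\alpha)=\sup\{\xi:\ \mathbb P(\nu_n\le\xi n)\le e^{-\Omega(n^2)}\},\qquad
\xi_+(\alpha)=\inf\{\xi:\ \mathbb P(\nu_n\le\xi n)\to1\}.$$
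Clearly $\xi_-\le\xi_+\le1/2$.

**Known results.** The main theorem of Wang, Xu and Tang [1, Theorem 6] gives $\xi_-(\alpha)>0$ for some $\alpha<1$. They ask for the threshold as a function of $\alpha$.

The best lower bound I know of is due to Oymak and Hassibi [2, §5.5.2]. Let $\sigma$ be the semicircle law on $[-2,2]$, and define $q\in(-2,0)$ and $\xi_0$ by
$$\int_q^0x^2\,d\sigma=\beta,\qquad \xi_0(\alpha)=\sigma([-2,q]).$$
In this notation their bound is $\xi_-\ge\xi_0$. It is what Gordon's escape theorem gives with the exact Gaussian width. As $\beta\to0$,
$$\tfrac12-\xi_0\sim(3\beta/\pi^2)^{1/3}.$$

The best upper bound I know of is $\xi_+\le\min\{1/2,\,1-\sqrt{2\beta}\}$. It comes from the phase transition for a single fixed matrix [2, 3]. For $\alpha<1/2$, uniqueness fails even at $X=0$ [3].

**Theorem.**

**(a)** For every $\alpha\in(1/2,1)$, we have $\xi_-(\alpha)>\xi_0(\alpha)$.

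**(b)** As $\beta=1-\alpha\to0$, both thresholds satisfy
$$\xi_\pm(\alpha)=\frac12-\frac{\sqrt\beta}{2\sqrt2\,\pi}\log\frac1\beta+O(\sqrt\beta).$$

**(c)** There is an absolute constant $\kappa>0$ such that, for all small $a=\alpha-1/2>0$,
$$\xi_0(\alpha)<\xi_-(\alpha)\le\xi_+(\alpha)\le\xi_0(\alpha)+\exp(-\kappa a^{-2/3}).$$

Part (a) improves the Oymak–Hassibi bound at every sampling rate. Part (b) replaces its order $\beta^{1/3}$ by the true order, with the sharp constant. Part (c) determines the threshold to all orders in $a$ at the other endpoint. In particular $\xi_\pm\sim a/4$, whereas the previous upper bound was asymptotic to $a$.

The gain in (a) is not made explicit. I do not determine the exact threshold at intermediate $\alpha$, nor prove that $\xi_-=\xi_+$.

**Borrowed ideas.** Lemma 1 is a form of Stojnic's lifted Gordon inequality [5]. The conditioning in Lemma 2 and the recursion in Lemma 4 follow Bolthausen [6]. Section 4 is a free-probability analogue of incremental algorithms for projection pursuit [7, 8]; see [9] for a related iteration in matrix discrepancy. Celentano [10] applied Gaussian comparison after such conditioning. Part (a) is inspired by Toninelli's argument at the Almeida–Thouless line [11].

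## 2. Tools

Give $\mathbb H$ the inner product $\langle X,Y\rangle=n^{-1}\operatorname{tr}XY$, with norm $|X|$. A *standard* Gaussian vector in any Euclidean space will have covariance $N^{-1}\mathrm{Id}$. Thus a standard $G\in\mathbb H$ is a GOE matrix with limiting spectral law $\sigma$. A *standard map* has independent standard columns.

The kernel of $\mathcal A$ is a uniformly random subspace of dimension $d=N-m$. We may therefore replace it by the range of a standard map $Z:\mathbb R^d\to\mathbb H$.

Gaussian concentration states that a 1-Lipschitz function $\Phi$ of a standard vector satisfies
$$\mathbb Ee^{N\lambda(\Phi-\mathbb E\Phi)}\le e^{N\lambda^2/2}.$$
Also, $\|Z\|\le3$ with probability $1-e^{-\Omega(N)}$.

Let $\mu_X$ be the empirical spectral law of $X$, and let $W(X)=W_2(\mu_X,\sigma)$ be its Wasserstein distance from $\sigma$. By the Hoffman–Wielandt inequality, $W$ is 1-Lipschitz. Wigner's theorem gives $\mathbb EW(G)\to0$. For Lipschitz $f$ we have $|f(X)-f(Y)|\le\operatorname{Lip}(f)|X-Y|$.

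Given $r$, let $\rho(X)$ be the distance from $X$ to the closed cone $\mathcal K_r=\{n_-\le r\}$. Suppose $X$ has eigenvalues $\lambda_1\le\dots\le\lambda_n$. Let $R(X)$ have the same eigenvectors and the eigenvalues $(\lambda_i)_-\mathbf 1_{i>r}$, where $x_-=\max(-x,0)$. By Hoffman–Wielandt, $X+R(X)$ is a nearest point of $\mathcal K_r$. Hence $\rho(X)=|R(X)|$.

### Excluding matrices from the kernel

**Lemma 1.** Let $V\subseteq\mathbb H$ be a subspace and $T\subseteq V$ a nonempty closed set. Let $Z':\mathbb R^{d'}\to V$ and $Y\in V$ be standard, with $d'\le d$. For all $\theta,b>0$,
$$\mathbb P(Z'w\in T\text{ for some unit }w)\le e^{N\theta^2/(2b)}(1+b)^{d/2}\;\mathbb Ee^{-N\theta\operatorname{dist}(Y,T)}.$$

*Proof.* We may assume that $T$ is compact. Take independent standard $z\in\mathbb R$ and $h\in\mathbb R^{d'}$. For unit $w$ and $y$, compare the processes
$$\langle y,Z'w\rangle+z\qquad\text{and}\qquad\langle y,Y\rangle+h\cdot w.$$
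The first covariance minus the second is $N^{-1}(1-\langle y,y'\rangle)(1-w\cdot w')$. This is nonnegative and vanishes when $w=w'$.

Subtract $\langle y,x\rangle$ from both processes and take $\min_{w,\,x\in T}\max_y$. Gordon's min–max theorem [4] shows that $\min_w\operatorname{dist}(Z'w,T)+z$ stochastically dominates $\operatorname{dist}(Y,T)-|h|$. So the probability $P$ in question satisfies
$$P\,e^{N\theta^2/2}\le\mathbb Ee^{N\theta|h|}\;\mathbb Ee^{-N\theta\operatorname{dist}(Y,T)}.$$
Finally, with $p=b/(1+b)$, use $\theta|h|\le\theta^2/(2p)+p|h|^2/2$ and $\mathbb Ee^{Np|h|^2/2}=(1+b)^{d'/2}$. ∎

For fixed $\beta$, small $\theta$ and $b=\theta/\sqrt\beta$, the prefactor in Lemma 1 is
$$\exp\big(N[\theta\sqrt\beta-\theta^2/4+O(\theta^3)+o(1)]\big).\tag{1}$$

### Constructing matrices in the kernel

Let $s_1,s_2,\dots$ be free semicircular variables of variance one, with trace $\tau$. We use Voiculescu's theorem [12, Chapter 5]: normalized traces of polynomials in independent standard GOE matrices converge in probability to the traces of the same polynomials in the $s_k$.

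Let $\mathcal L_k$ be the $L^2(\tau)$-closure of the self-adjoint polynomials in $s_1,\dots,s_k$ with real coefficients. In particular $\mathcal L_0=\mathbb R$. A *frame* is an orthonormal sequence $u_1,\dots,u_K$ with $u_k\in\mathcal L_{k-1}$. By density and Gram–Schmidt, every frame is a limit of frames consisting of polynomials.

**Lemma 2.** Fix a polynomial frame. On an extended probability space there are orthonormal $w_1,\dots,w_K\in\mathbb R^d$, orthonormal $U_1,\dots,U_K\in\mathbb H$, and independent standard $G_1,\dots,G_K\in\mathbb H$ such that, in probability,
$$|U_k-u_k(G_1,\dots,G_{k-1})|\to0,\qquad |Zw_k-G_k-\sqrt\beta\,U_k|\to0.$$
Conditionally on the history of the construction, the restriction of $Z$ to $\{w_1,\dots,w_K\}^\perp$ is a standard map into $\{U_1,\dots,U_K\}^\perp$.

*Proof.* Suppose $k-1$ steps are done, and let $Z'$ be the remaining standard map. Obtain $U_k$ by orthonormalizing $u_k(G_1,\dots,G_{k-1})$ against $U_1,\dots,U_{k-1}$, choosing arbitrarily in the degenerate case. By Voiculescu's theorem the correction tends to zero.

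Reveal $Z'^*U_k$, a standard vector in dimension $d-k+1$. Its length tends to $\sqrt\beta$. Let $w_k$ be its direction, and reveal
$$Zw_k=|Z'^*U_k|\,U_k+\widetilde G_k.$$
The rows of $Z'$ orthogonal to $U_k$ are independent of $Z'^*U_k$. So $\widetilde G_k$ is conditionally standard in $\{U_1,\dots,U_k\}^\perp$, and the unrevealed block is again a standard map.

Complete $\widetilde G_k$ to a standard $G_k\in\mathbb H$ by adding independent Gaussian components along $U_1,\dots,U_k$. Their total norm tends to zero. ∎

**Corollary 3.** Let $x$ be a bounded self-adjoint element with law $\mu$. Suppose that some frame and some $c\in\mathbb R^K$ satisfy $\|x-\sum_kc_k(s_k+\sqrt\beta u_k)\|_2\le\varepsilon$. Then for every $\eta>0$,
$$\xi_+\le1-\mu((\eta,\infty))+\varepsilon^2/\eta^2 .$$

*Proof.* Increasing $\varepsilon$ by an arbitrarily small amount, we may assume that the frame is polynomial. Let $\mu'$ be the law of the sum. The tracial Hoffman–Wielandt inequality gives $W_2(\mu,\mu')\le\varepsilon$. Hence
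$$\mu'((0,\infty))\ge\mu((\eta,\infty))-\varepsilon^2/\eta^2.$$
By Lemma 2, the spectral law of $Z\sum c_kw_k$ converges in probability to $\mu'$. So this matrix has at least $(\mu'((0,\infty))-o(1))n$ positive eigenvalues. ∎

## 3. Part (b): the lower bound

Put $L=\log(1/\beta)$. For compactly supported Lipschitz $f$, let
$$Q(f)=\iint_{\mathbb R^2}\Big(\frac{f(x)-f(y)}{x-y}\Big)^2dx\,dy=2\int_0^\infty k|\hat f(k)|^2dk,$$
where $\hat f(k)=\int f(x)e^{ikx}dx$.

Ben Arous and Guionnet [13] proved that $\mu_G$ satisfies a large deviation principle in the weak topology, at speed $N$, with rate
$$I(\mu)=\tfrac12\int x^2d\mu-\iint\log|x-y|\,d\mu\,d\mu-\tfrac34 .$$
The function $x^2/2-2\int\log|x-y|\,d\sigma(y)-1$ is nonnegative and vanishes on $[-2,2]$. So when $I(\mu)<\infty$, the signed measure $\omega=\mu-\sigma$ satisfies
$$I(\mu)\ge-\iint\log|x-y|\,d\omega\,d\omega=\int_0^\infty|\hat\omega(k)|^2\,\frac{dk}k .$$
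Parseval and Cauchy–Schwarz give $(\int f\,d\omega)^2\le Q(f)I(\mu)/(2\pi^2)$. Therefore, for $s\ge0$,
$$\mathbb P\Big(\Big|\int f\,d(\mu_G-\sigma)\Big|\ge s\Big)\le\exp\Big(-N\Big[\frac{2\pi^2s^2}{Q(f)}-o(1)\Big]\Big).\tag{2}$$

Let $A$ be a large absolute constant and let $\beta$ be small. Set
$$\varepsilon=\frac{\sqrt\beta\,(L+A)}{2\sqrt2\,\pi},\qquad r=\lfloor(\tfrac12-\varepsilon)n\rfloor .$$
Apply Lemma 1 with $T=\mathcal K_r$, $\theta=\beta^{1/4}$ and $b=\beta^{-1/2}$. Its prefactor is at most $e^{N\beta(L/4+1)}$ for large $n$. It therefore suffices to prove
$$\mathbb Ee^{-N\theta\rho(G)}\le e^{-N[\beta(L/4+2)-o(1)]}.\tag{3}$$

The event $\rho(G)\ge L\beta^{3/4}$ contributes at most $e^{-N\beta L}$. Its complement is covered by the events
$$E_j=\{(j-1)\beta^{3/4}\le\rho(G)<j\beta^{3/4}\},\qquad1\le j\le\lceil L\rceil .$$

Fix $j$ and put $\eta=j^{2/3}\sqrt\beta$, which is at most $1/2$. Let $f$ equal $1$ on $[-2,-2\eta]$, vanish outside $[-3,-\eta]$, and be linear on the two remaining intervals. Direct integration gives
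$$Q(f)\le2\log(1/\eta)+C_0\le L+C_0,\qquad\int f\,d\sigma\ge\tfrac12-\eta,$$
with $C_0$ absolute. On $E_j$ we have $\rho(G)^2\le\eta^3$, so
$$\int f\,d\mu_G\le\mu_G((-\infty,-\eta])\le\frac rn+\frac{\rho(G)^2}{\eta^2}\le\tfrac12-\varepsilon+\eta .$$

By (2), $E_j$ contributes at most $e^{-N(\beta J_j-o(1))}$ to (3), where
$$J_j=j-1+\frac{(L+A-4\sqrt2\pi j^{2/3})_+^2}{4(L+C_0)}\ \ge\ \frac L4+\frac A2-\frac{C_0}4+\big(j-1-2\sqrt2\pi j^{2/3}\big).$$
Here we used $x_+^2/y\ge2x-y$ for $y>0$. The last bracket is bounded below uniformly in $j$. So (3) holds for large $A$, and $\xi_-\ge1/2-\varepsilon$. ∎

## 4. Part (b): the upper bound

We build a frame that pushes spectral mass across zero at every scale between $1$ and $\sqrt\beta$.

Fix a large absolute constant $A$ and a small absolute constant $\eta_1\le1/2$. Take $\beta$ so small that $\eta_0:=A\sqrt\beta<\eta_1$. Let $h=(1-\eta_0)/K$ and $t_k=kh$. We will let $K\to\infty$ with $\beta$ fixed.

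### The process

Start from $x_0=0$. Given $x_k$ with law $\mu_k$, and a real symmetric kernel $\phi(\lambda,\lambda')=\sum_ia_i(\lambda)b_i(\lambda')$, write
$$\phi\circ s_{k+1}=\sum_ia_i(x_k)\,s_{k+1}\,b_i(x_k).$$
The sums here are finite, and the $a_i,b_i$ are bounded continuous real functions. Set
$$x_{k+1}=x_k+\sqrt h\,y_k,\qquad y_k=s_{k+1}+\phi_k\circ s_{k+1}.$$
The kernels $\phi_k$, chosen below, will satisfy
$$\|\phi_k\|_{L^2(\mu_k\otimes\mu_k)}=\sqrt\beta,\qquad\|\phi_k\|_\infty\le1,\qquad\|\phi_k\circ s_{k+1}\|_{\rm op}\le2.\tag{4}$$

For $a,b$ in the algebra generated by $s_1,\dots,s_k$, freeness gives
$$\tau(as_{k+1})=0,\qquad\tau(as_{k+1}bs_{k+1})=\tau(a)\tau(b).\tag{5}$$
It follows that $u_1=1$ and $u_{k+2}=\beta^{-1/2}\phi_k\circ s_{k+1}$ form a frame. Moreover,
$$\Big\|x_K-\sqrt h\sum_{k=1}^K(s_k+\sqrt\beta u_k)\Big\|_2=\sqrt{h\beta}\,\|u_{K+1}-u_1\|_2\le2\sqrt h .\tag{6}$$

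For $\operatorname{Im}z\ge\sqrt\beta$ put
$$e_z(\lambda)=\frac1{z-\lambda},\qquad\Lambda_k(z)=\int\log(z-\lambda)\,d\mu_k,\qquad F_k=\Lambda_k'=\int e_z\,d\mu_k .$$
Since $\|y_k\|_{\rm op}\le4$, the resolvent expansion and (5) give
$$\Lambda_{k+1}-\Lambda_k=-\frac h2\iint e_z(\lambda)e_z(\lambda')(1+\phi_k)^2\,d\mu_k\,d\mu_k+O_\beta(h^{3/2}),\tag{7}$$
$$F_{k+1}-F_k=h\iint e_z(\lambda)^2e_z(\lambda')(1+\phi_k)^2\,d\mu_k\,d\mu_k+O_\beta(h^{3/2}).\tag{8}$$

### A local semicircle law

**Claim.** Suppose that (4) holds for all indices below $k$, that $t=t_k\ge1/2$, and that $h$ is small in terms of $\beta$. Then for $|z|\le1$ and $\operatorname{Im}z\ge\eta_0/2$,
$$|F_k(z)-F^{\rm sc}_t(z)|\le\frac{C\sqrt\beta}{\operatorname{Im}z},\qquad F_t^{\rm sc}(z)=\frac{z-i\sqrt{4t-z^2}}{2t}.\tag{9}$$
The constant $C$ is absolute and does not depend on $A$.

*Proof.* We use the classical method of characteristics. Define backwards $z_k=z$ and $z_j=z_{j+1}-hF_j(z_{j+1})$. The numbers $v_j=\operatorname{Im}z_j$ satisfy
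$$v_j-v_{j+1}=h\,v_{j+1}\int|e_{z_{j+1}}|^2d\mu_j\ge0 .$$
The part of (8) that does not involve $\phi_j$ is $-hF_jF_j'$. It cancels the first-order effect of moving from $z_j$ to $z_{j+1}$. Since $|2\phi_j+\phi_j^2|\le3|\phi_j|$, Cauchy–Schwarz gives
$$|F_{j+1}(z_{j+1})-F_j(z_j)|\le\frac{3h\sqrt\beta}{v_{j+1}}\int|e_{z_{j+1}}|^2d\mu_j+O_\beta(h^{3/2})
=3\sqrt\beta\Big(\frac1{v_{j+1}}-\frac1{v_j}\Big)+O_\beta(h^{3/2}).$$

Sum this and use $F_0(z_0)=1/z_0$. For small $h$ and all $j\le k$ we get
$$|F_j(z_j)-1/z_0|\le\delta:=4\sqrt\beta/\operatorname{Im}z\le8/A .$$
Summing the recursion for $z_j$ then shows that $\zeta=z_0+t/z_0$ satisfies $|z-\zeta|\le2\delta$.

For large $A$ we have $|\zeta|\le1.2<2\sqrt t$. On this disc, the root of $w^2-\zeta w+t$ in the upper half-plane is $(\zeta+i\sqrt{4t-\zeta^2})/2$. This root is $z_0$, so $1/z_0=F_t^{\rm sc}(\zeta)$. The functions $F_t^{\rm sc}$, $t\in[1/2,1]$, are uniformly Lipschitz on the disc, and (9) follows. ∎

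### Choice of the kernels

Write $\eta=1-t_k$. If $\eta>\eta_1$, take $\phi_k\equiv\sqrt\beta$. Otherwise take
$$\phi_k=-\sqrt\beta\,\frac H{\|H\|},\qquad H(\lambda,\lambda')=\operatorname{Im}\big(e_{i\eta}(\lambda)e_{i\eta}(\lambda')\big),$$
where the norm is that of $L^2(\mu_k\otimes\mu_k)$.

We check (4) by induction. Only the second case needs an argument. Since $F^{\rm sc}_{1-\eta}(i\eta)=-i$, (9) and Cauchy's estimate give
$$F_k(i\eta)=-i+O(\sqrt\beta/\eta),\qquad F_k'(i\eta)=O(1+\sqrt\beta/\eta^2).\tag{10}$$
Consequently
$$\|H\|^2=\frac12\Big[\frac{(\operatorname{Im}F_k(i\eta))^2}{\eta^2}-\operatorname{Re}\big(F_k'(i\eta)^2\big)\Big]=\frac{1+O(\eta^2+\sqrt\beta/\eta)}{2\eta^2}.\tag{11}$$
For small $\eta_1$ and large $A$, this gives $\|H\|\ge1/(2\eta)$. Also $\|H\|_\infty\le\eta^{-2}$ and $\|H\circ s_{k+1}\|_{\rm op}\le2\eta^{-2}$. Since $\eta\ge A\sqrt\beta$, (4) follows.

### The gain

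Let $\Theta_k=\operatorname{Im}\Lambda_k(i(1-t_k))$. While the kernel is constant, $\mu_k$ is symmetric and $\Theta_k=\pi/2$. Afterwards, (7), (10) and (11) give, up to errors $O_\beta(\sqrt h)$,
$$\begin{aligned}\frac{\Theta_{k+1}-\Theta_k}h&=-\tfrac12\operatorname{Im}\big[(F_k(i\eta)+i)^2\big]+\sqrt\beta\,\|H\|-\tfrac12\iint H\phi_k^2\,d\mu_k\,d\mu_k\\
&=\frac{\sqrt\beta}{\sqrt2\,\eta}+O\Big(\sqrt\beta\,\eta+\frac\beta{\eta^2}\Big).\end{aligned}$$
Summing over $\eta$ from $\eta_1$ down to $\eta_0$, for small $h$ we obtain
$$\Theta_K=\frac\pi2+\frac{\sqrt\beta\,L}{2\sqrt2}+O(\sqrt\beta).$$

For all real $p$,
$$\Big|\frac\pi2+\arctan p+\frac p{1+p^2}-\pi\mathbf 1_{p>1}\Big|\le\frac C{1+p^2}.$$
Put $p=\lambda/\eta_0$ and integrate against $\mu_K$. The first two terms integrate to $\Theta_K$. The integrals of $p/(1+p^2)$ and $1/(1+p^2)$ have modulus at most $\eta_0|F_K(i\eta_0)|$, which is $O(\sqrt\beta)$ by (9). Thus
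$$\mu_K((\eta_0,\infty))=\frac12+\frac{\sqrt\beta\,L}{2\sqrt2\,\pi}+O(\sqrt\beta).$$
Apply Corollary 3 with (6) and let $h\to0$. Together with Section 3, this proves (b). ∎

## 5. A fixed-point equation, and the upper bound in (c)

Let $P_j$ be the orthonormal polynomials of $\sigma$. Let $g=\sum a_jP_j$ be bounded and nonconstant, with
$$a_0=\int g\,d\sigma>0,\qquad\|g\|_\sigma^2:=\int g^2d\sigma=\beta .$$
Define
$$\psi(t)=\sum_ja_j^2t^j,\qquad\mathcal D(g)=\iint\Big(\frac{g(x)-g(y)}{x-y}\Big)^2d\sigma\,d\sigma .$$
On $[0,1]$, the function $\psi$ is convex and strictly increasing, with $\psi(0)>0$ and $\psi(1)=\beta$. Let $t_*\in(0,1]$ be the least solution of $\psi(t)=\beta t$.

The classical formula for the Chebyshev kernel $\sum_j t^jP_j(x)P_j(y)$ gives
$$\frac{\psi(1)-\psi(t)}{1-t}=\frac{1+t}2\iint\frac{(g(x)-g(y))^2\,d\sigma\,d\sigma}{t^2(x-y)^2+(1-t)^2[(1+t)^2-txy]} .$$
The square bracket is nonnegative. Dropping it gives an upper bound, and Fatou's lemma gives a matching lower bound as $t\to1$. Hence $\psi'(1^-)=\mathcal D(g)\in[0,\infty]$. Convexity now yields two cases.

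- If $\mathcal D(g)\le\beta$, then $t_*=1$. Otherwise $\psi(t)=\beta t$ on $[t_*,1]$, hence on $[0,1]$ by analyticity, contradicting $\psi(0)>0$.
- If $\mathcal D(g)>\beta$, then $t_*<1$ and $\psi(t)<\beta t$ on $(t_*,1)$.

Identify $L^2(\tau)$ with the full Fock space. For a unit vector $c$, the element $P_j(\sum c_ks_k)$ corresponds to $c^{\otimes j}$. For $|c|\le1$ define $\Gamma(c)=\sum_ja_jc^{\otimes j}$. Then $\Gamma$ is continuous and has the following properties.

- $\Gamma(c)=g(\sum c_ks_k)$ when $|c|=1$.
- $\langle\Gamma(c),\Gamma(c')\rangle=\psi(c\cdot c')$.
- The projection of $\Gamma(c)$ onto $\mathcal L_k$ is $\Gamma(c_{\le k})$, where $c_{\le k}=(c_1,\dots,c_k)$.

**Lemma 4.** For each frame there is exactly one $c\in\mathbb R^K$ with $|c|\le1$ and
$$\langle u_k,\Gamma(c)\rangle=\sqrt\beta\,c_k\qquad(1\le k\le K).\tag{12}$$
There are polynomial frames for which $|c|^2$ is arbitrarily close to $t_*$.

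*Proof.* The left side of (12) equals $\langle u_k,\Gamma(c_{<k})\rangle$. So (12) determines $c$ recursively, and $c$ depends continuously on the frame. The recursion stays in the unit ball because Bessel's inequality gives
$$\beta|c_{\le k}|^2=\sum_{j\le k}\langle u_j,\Gamma(c_{<k})\rangle^2\le\psi(|c_{<k}|^2)\le\beta .$$

Now choose $u_1=1$, and let $u_{k+1}$ be the normalization of $\Gamma(c_{\le k})-\Gamma(c_{<k})$. This difference lies in $\mathcal L_k$, is orthogonal to $\mathcal L_{k-1}$, and is nonzero by induction. For this frame Bessel's inequality is an equality. So the numbers $|c_{\le k}|^2$ are the iterates of $\psi/\beta$ started at $0$, and they increase to $t_*$. Finally, approximate this frame by polynomial frames. ∎

**Proposition 5.** If $\mathcal D(g)\le\beta$, then $\xi_+\le\sigma\{x:x+g(x)\le0\}$.

*Proof.* Take a frame and $c$ as in Lemma 4. Put $\gamma=\sqrt{1-|c|^2}$ and $s=\sum c_ks_k+\gamma s_{K+1}$. By (12),
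$$\Big\|g(s)-\sqrt\beta\sum c_ku_k\Big\|_2^2=\beta\gamma^2 .$$
So $s+g(s)$ is within $2\gamma$ of $\sum c_k(s_k+\sqrt\beta u_k)$. Its law is the image of $\sigma$ under $x\mapsto x+g(x)$. Since $t_*=1$, we can let $\gamma\to0$ and then $\eta\to0$ in Corollary 3. ∎

**Proof of the upper bound in (c).** Put $\ell=q+2$. Since $a=\int_{-2}^qx^2d\sigma$, we have $\ell\asymp a^{2/3}$. Let $\eta=\ell e^{-\kappa_1/\ell}$, where $\kappa_1$ is a small absolute constant. Let $\chi$ equal $1$ on $[-2,q]$, vanish on $[q+\eta,2]$, and be linear in between.

We claim that
$$\mathcal D(\chi)\le C\ell\,(1+\log(\ell/\eta))=C(\ell+\kappa_1).$$
The density of $\sigma$ at $-2+y$ is at most $\sqrt y$. For pairs with $y,y'\le4\ell$, the product of the densities is at most $4\ell$. The Lebesgue integral of the squared difference quotient over these pairs is $O(1+\log(\ell/\eta))$. Up to symmetry, the other contributing pairs have $y\le2\ell$ and $y'>4\ell$. They give at most $C\ell^{3/2}\int_{4\ell}^\infty y'^{-3/2}dy'=O(\ell)$. This proves the claim.

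Next, $\mathcal D(x_-)<1/2$. Indeed, the absolute difference quotient of $x_-$ lies in $[0,1]$, has mean $1/2$ by symmetry, and lies in $(0,1)$ when $xy<0$.

The function $x_-(1-\chi)$ has squared norm less than $\int_q^0x^2d\sigma=\beta$. Add a positive constant to it to obtain $g$ with $\|g\|_\sigma^2=\beta$. Minkowski's inequality and the product rule for difference quotients give
$$\sqrt{\mathcal D(g)}\le\sqrt{\mathcal D(x_-)}+2\sqrt{\mathcal D(\chi)}+\|\chi\|_\sigma .$$
For small $\kappa_1$ and all small $a$, the right side is at most $\sqrt{1/2-a}=\sqrt\beta$.

Finally, $x+g(x)>0$ on $[q+\eta,2]$. Proposition 5 gives $\xi_+\le\sigma([-2,q+\eta])\le\xi_0+e^{-\kappa_1/\ell}$. ∎

The strict inequality in (c) is part (a), which we prove next.

## 6. Part (a)

Fix $\alpha$. Constants in this section may depend on it. Take
$$r=\lfloor\xi_0n\rfloor,\qquad g(x)=-x\,\mathbf 1_{[q,0]}(x).$$
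Then $\|g\|_\sigma^2=\beta$. Since $g$ jumps at an interior point of $[-2,2]$, we have $\mathcal D(g)=\infty$. So $t_*<1$ and $\psi(s)<\beta s$ on $(t_*,1)$.

By Lemma 4, we can fix a polynomial frame whose solution $c^*$ of (12) satisfies $|c^*|<1$ and
$$\int_{|c^*|^2}^1(\psi(s)-\beta s)\,ds<0.\tag{13}$$
We will condition on this frame and apply Lemma 1 to the remaining randomness. Inequality (13) makes the relevant variance small enough for the term $-\theta^2/4$ in (1) to dominate.

### Step 1. Stability of nearest points

For every Lipschitz $f$, uniformly in $X\in\mathbb H$,
$$\begin{aligned}|\rho(X)-\sqrt\beta|&\le W(X)+o(1),\\ |R(X)-f(X)|&\le\|g-f\|_\sigma+(1+\operatorname{Lip}f)\,W(X)+o(1).\end{aligned}\tag{14}$$
To see this, let $\lambda_X,\lambda_\sigma\in L^2(0,1)$ be the quantile functions of $\mu_X$ and $\sigma$. Their distance is $W(X)$. The eigenvalues of $R(X)$ are given by $\lambda_X(p)_-\mathbf 1_{p>r/n}$, while $g(\lambda_\sigma(p))=\lambda_\sigma(p)_-\mathbf 1_{p>\xi_0}$ almost everywhere. The triangle inequality gives (14).

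**Lemma 6.** For each $\varepsilon\in(0,1)$ there is $\delta>0$ such that the following holds for large $n$. If $W(X)\le\delta$, $|\Delta|\le\sqrt\beta+\delta$ and $\rho(X+\Delta)\le\delta$, then $|\Delta-R(X)|\le\varepsilon$.

*Proof.* Use (14) with $f$ close to $g$. It gives $\omega\in(0,\varepsilon/2)$ such that $|R(X')-R(X)|\le\varepsilon/4$ whenever $W(X)\le\omega$, $|X'-X|\le\omega$ and $n$ is large.

The function $\rho^2$ is locally Lipschitz, with gradient $-2R$ almost everywhere. So for $\delta\le\omega$ and $|H|=\omega$,
$$\rho(X)^2-2\langle R(X),H\rangle-\frac{\varepsilon\omega}2\le\rho(X+H)^2\le(|\Delta-H|+\delta)^2\le\beta-2\langle\Delta,H\rangle+\omega^2+O(\delta).$$
Take $H$ in the direction of $\Delta-R(X)$ and use $\rho(X)^2\ge\beta-O(\delta)-o(1)$. This gives
$$|\Delta-R(X)|\le\varepsilon/2+O(\delta/\omega)+o(1),$$
which is at most $\varepsilon$ for small $\delta$ and large $n$. ∎

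### Step 2. Conditioning

We will show that for some $\delta_0>0$,
$$\mathbb P\Big(\min_{|w|=1}\rho(Zw)\ge\delta_0\Big)\to1.\tag{15}$$

Apply Lemma 2 to our frame. Put $V=\{U_1,\dots,U_K\}^\perp$, and let $Z'$ be the remaining standard map into $V$. For $c\in\mathbb R^K$ with $|c|\le1$, write
$$t=|c|^2,\qquad\gamma=\sqrt{1-t},\qquad B=\sum c_kG_k,\qquad U=\sum c_kU_k .$$
Every unit vector has the form $w=\sum c_kw_k+\gamma w'$, with $w'$ a unit vector orthogonal to the $w_k$. Then $Zw=B+\sqrt\beta U+\gamma Z'w'$, up to an error that tends to zero in probability uniformly in $w$.

The pairs $(c,\gamma)$ form a compact set that does not depend on $n$. On the event $\|Z\|\le3$, the function $\rho(Zw)$ is 3-Lipschitz in $(c,\gamma)$. So by compactness, (15) follows from this statement:

> For each fixed $c$ there is $\delta>0$ such that, with probability tending to one, no unit $w'$ satisfies $Z'w'\in T$, where
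> $$T=\{Y\in V:\rho(B+\sqrt\beta U+\gamma Y)\le\delta\}.$$

To prove it, let $Y,Y'$ be independent standard vectors in $V$. For $p\in[0,1]$ put
$$Y_p=pY+\sqrt{1-p^2}\,Y',\qquad X=B+\gamma Y,\qquad X_p=B+\gamma Y_p .$$
Up to vanishing errors, $Y$ and $Y'$ are two further independent GOE matrices. Hence $W(X)\to0$ and $W(X_p)\to0$. For bounded Lipschitz $f$, Voiculescu's theorem and polynomial approximation give
$$\begin{aligned}\langle U_k,f(X_p)\rangle&\to\langle u_k,\Gamma(c)\rangle+O(\|f-g\|_\sigma),\\
\langle f(X),f(X_p)\rangle&\to\psi(t+\gamma^2p)+O(\|f-g\|_\sigma).\end{aligned}\tag{16}$$
We always take $0\le f\le2$. Note that $X_1=X$.

These limits, and their integrals over $p$, hold in $L^1$. We use only finitely many of them. By Markov's inequality they also hold conditionally, uniformly over a set of histories of probability tending to one. From now on we condition on such a history.

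We may assume $T\neq\emptyset$. Let $D=\operatorname{dist}(Y,T)$, let $\widehat Y\in T$ be a nearest point, and put $\Delta=\sqrt\beta U+\gamma(\widehat Y-Y)$. Since $U\perp V$,
$$\rho(X+\Delta)\le\delta,\qquad|\Delta|^2=\beta t+\gamma^2D^2,\qquad\langle U_k,\Delta\rangle=\sqrt\beta\,c_k .\tag{17}$$

### Step 3. The case $c\ne c^*$

Here (12) fails for some $k$. By (14) and (16), $\langle U_k,R(X)\rangle$ converges in probability to $\langle u_k,\Gamma(c)\rangle\ne\sqrt\beta c_k$.

If $D\le\sqrt\beta+\delta$, then $|\Delta|\le\sqrt\beta+\delta$ by (17). For small $\delta$, Lemma 6 and the last identity in (17) exclude this with probability tending to one. Since $D$ is 1-Lipschitz in $Y$, concentration gives $\mathbb ED\ge\sqrt\beta+\delta-o(1)$, and so
$$\mathbb Ee^{-N\theta D}\le\exp\big(N[-\theta(\sqrt\beta+\delta)+\theta^2/2+o(1)]\big).$$
By Lemma 1 and (1), the probability of hitting $T$ is at most $\exp(N[-\theta\delta+O(\theta^2)+o(1)])$. This tends to zero for small $\theta$.

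### Step 4. The case $c=c^*$

Now $\gamma>0$, and (13) says exactly that
$$v:=\frac1\beta\int_t^1(\psi(s)-\beta t)\,ds<\frac{\gamma^4}2 .$$
Fix positive numbers $v_1,v_2$ with $v<v_1<v_2<\gamma^4/2$.

Let $\Phi(Y)=\rho(B+\gamma Y)$. This function is 1-Lipschitz and does not depend on $\delta$. By (14), $\mathbb E\Phi\to\sqrt\beta$. We claim that for small fixed $\lambda\ge0$ and large $n$,
$$M(\lambda):=\mathbb Ee^{-N\lambda(\Phi-\mathbb E\Phi)}\le e^{Nv_2\lambda^2/2}.\tag{18}$$

The Gaussian covariance identity [14] reads
$$\operatorname{Cov}(f_1(Y),f_2(Y))=N^{-1}\int_0^1\mathbb E\langle\nabla f_1(Y),\nabla f_2(Y_p)\rangle\,dp.$$
It gives
$$M'(\lambda)=N\lambda\,\mathbb E\big[S\,e^{-N\lambda(\Phi-\mathbb E\Phi)}\big],\qquad S=\int_0^1\langle\nabla\Phi(Y),\nabla\Phi(Y_p)\rangle\,dp\le1 .$$

Let $\Pi$ be the orthogonal projection onto $V$. Almost everywhere, $\nabla\Phi=-\gamma\Pi R(X)/\rho(X)$ if $\rho(X)>0$, and $\nabla\Phi=0$ otherwise. In both cases (14) yields
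$$\big|\nabla\Phi(Y)+\gamma\beta^{-1/2}\Pi f(X)\big|\le C\|f-g\|_\sigma+C_fW(X)+o(1).$$
Therefore $S\le\widetilde S+C\|f-g\|_\sigma+o(1)$, where
$$\widetilde S=\int_0^1\Big[\frac{\gamma^2}\beta\langle\Pi f(X),\Pi f(X_p)\rangle+C_f\big(W(X)+W(X_p)\big)\Big]dp .$$

By (12), $\sum_k\langle u_k,\Gamma(c)\rangle^2=\beta t$. So (16) gives
$$\mathbb E\widetilde S\to\frac{\gamma^2}\beta\int_0^1\big(\psi(t+\gamma^2p)-\beta t\big)\,dp+O(\|f-g\|_\sigma)=v+O(\|f-g\|_\sigma).$$
The function $\widetilde S$ of $(Y,Y')$ has a Lipschitz constant independent of $n$. Fixing $f$ close enough to $g$, concentration gives $\mathbb P(S>v_1)\le e^{-\kappa_2N}$ for some $\kappa_2>0$.

Since $M\ge1$, Cauchy–Schwarz and concentration now give
$$\frac{M'(\lambda)}{M(\lambda)}\le N\lambda\big(v_1+e^{-\kappa_2N/2+N\lambda^2}\big).$$
Integrating proves (18) for $\lambda^2\le\kappa_2/4$.

Next we pass from $\Phi$ to $D$. Put $\zeta=\Phi-\sqrt\beta-\delta$. By (17),
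$$\sqrt\beta+\zeta\le|\Delta|=\sqrt{\beta t+\gamma^2D^2}.$$
It follows that
$$D\ge\sqrt\beta+\zeta/\gamma^2-C\zeta^2,\tag{19}$$
with $C$ depending only on $\beta$ and $\gamma$. For small $|\zeta|$ this is Taylor's formula. For all other $\zeta$, a large $C$ makes the right side negative.

Choose conjugate exponents $p_1,p_2>1$ with $p_1v_2<\gamma^4/2$. By (19) and Hölder's inequality,
$$\mathbb Ee^{-N\theta D}\le e^{-N\theta\sqrt\beta}\big(\mathbb Ee^{-Np_1\theta\zeta/\gamma^2}\big)^{1/p_1}\big(\mathbb Ee^{Np_2C\theta\zeta^2}\big)^{1/p_2}.$$
We have $\mathbb E\zeta\to-\delta$. For small $\theta$, the first expectation is controlled by (18). For the second, use $\zeta^2\le2(\mathbb E\zeta)^2+2(\Phi-\mathbb E\Phi)^2$. By concentration, $\mathbb Ee^{2Np_2C\theta(\Phi-\mathbb E\Phi)^2}$ is bounded for small $\theta$. Thus
$$\mathbb Ee^{-N\theta D}\le\exp\Big(N\Big[-\theta\sqrt\beta+\frac{p_1v_2}{2\gamma^4}\theta^2+O(\theta\delta)+o(1)\Big]\Big).$$

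By Lemma 1 and (1), the probability of hitting $T$ is at most
$$\exp\Big(N\Big[-\Big(\frac14-\frac{p_1v_2}{2\gamma^4}\Big)\theta^2+O(\theta^3+\theta\delta)+o(1)\Big]\Big).$$
The coefficient in parentheses is positive. Choose $\theta$ small, and then $\delta$ much smaller than $\theta$. The bound then tends to zero. This proves (15).

### Step 5. Conclusion

The minimum in (15) is a 1-Lipschitz function of $Z$. So with probability $1-e^{-\Omega(n^2)}$, every $X=Zw$ with $|w|=1$ satisfies $\rho(X)\ge\delta_0/2$ and $|X|\le3$.

For such $X$ we have $\lambda_{r+1}<0$, so $(r+1)\lambda_{r+1}^2\le9n$. Hence
$$\frac{\delta_0^2}4\le\rho(X)^2\le\frac{n_-(X)-r}n\,\lambda_{r+1}^2\le\frac{n_-(X)-r}n\cdot\frac9{\xi_0}.$$
Therefore $\xi_-\ge\xi_0(1+\delta_0^2/36)>\xi_0$. This proves (a) and completes the proof of the Theorem. ∎
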